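# The Briane–Milton magneto-transport bounds from Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Milton proved Hashin–Shtrikman type bounds for geometrically isotropic two-phase conductors in a strong magnetic field. We derive these bounds, with the same constants, from an energy identity and Bessel's inequality for three orthogonal fields. The proof uses no variational principle and no symmetrized $6\times6$ problem. An appendix proves the other two theorems of their paper and replaces their computer-algebra example by one that can be checked by hand.

## 1. The theorem

Let $u_1,u_2,u_3$ be the standard basis of $\mathbb R^3$. Consider a composite of two phases

$$\sigma_m=\operatorname{diag}(a_m,a_m,b_m)+c_mJ,\qquad J=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad m=1,2,$$

with $a_m>0$, $b_1\ge b_2>0$, and volume fractions $f_1,f_2>0$. Let $\sigma_*$ be its effective conductivity, and put

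$$a_*=(\sigma_*)_{11},\quad c_*=(\sigma_*)_{21},\quad b_*=(\sigma_*)_{33},\qquad z_m=a_m+ic_m,\quad z_*=a_*+ic_*.$$

The bounds concern the $Y$-transforms

$$
\begin{aligned}
z_Y=a_Y+ic_Y&=-f_2z_1-f_1z_2+\frac{f_1f_2(z_1-z_2)^2}{f_1z_1+f_2z_2-z_*},\\
b_Y&=-f_2b_1-f_1b_2+\frac{f_1f_2(b_1-b_2)^2}{f_1b_1+f_2b_2-b_*},
\end{aligned}\tag{1}
$$

and involve the function

$$g(r)=\frac12\int_0^\pi\frac{\cos^2\theta\,\sin\theta}{\cos^2\theta+r^{-1}\sin^2\theta}\,d\theta\in(0,1),\qquad r>0.$$

**Theorem.** *Assume that the composite is geometrically isotropic (see Section 2). Let $\alpha\in\mathbb R$ and $t>0$ satisfy*

$$a_m^2+(c_m-\alpha)^2\le a_m/t,\qquad m=1,2.\tag{2}$$

*Put $\gamma=g(b_1t)$ and $s=\dfrac{2t}{1+\gamma}-t=t\,\dfrac{1-\gamma}{1+\gamma}$.*

**(a)** *If $z_1\ne z_2$, then $z_Y$ is well defined and*

$$a_Y^2+(c_Y+\alpha)^2\le a_Y/s.$$

**(b)** *If $b_1\ne b_2$, then $b_Y$ is well defined and, with $1/0=+\infty$,*

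$$b_Y\ge0,\qquad \frac1{b_Y}+\frac1{b_1}\ge\frac1{b_1(1-\gamma)}.$$

**(c)** *If $a_1\ne a_2$, then (2) holds with equality in both phases for each of the two pairs*

$$\alpha_\pm=\frac{a_1c_2-a_2c_1\pm\sqrt{a_1a_2}\,|z_1-z_2|}{a_1-a_2},\qquad t_\pm=\frac{a_1}{a_1^2+(c_1-\alpha_\pm)^2}.$$

The choices $(\alpha,t)=(\alpha_\pm,t_\pm)$ give the main theorem of Briane and Milton [1, Theorem 4.1]. The three non-equality conditions exclude only cases in which their formulas are undefined.

### Previous work

The bounds are modelled on those of Hashin and Shtrikman [2] and Willis [3] for symmetric conductivities. The only proof I know is the original one in [1]. The recent bounds of Kern and Milton [4] concern weak magnetic fields.

The proof in [1] couples the equations with their adjoint to obtain a symmetric $6\times6$ problem, following Cherkaev–Gibiansky and Milton. It then quotes a Hashin–Shtrikman variational inequality and its $Y$-tensor form from [5]. It chooses a reference tensor with five parameters, computes the $6\times6$ Green operator, averages it over the sphere and inverts the average. Finally it takes a singular limit, because the average diverges at the required reference tensor.

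### What is new

The contribution is the proof in Section 3, which needs none of those steps. It rests on one observation. After $\alpha J$ is subtracted from the conductivity, (2) is just a lower bound on the symmetric part of the resistivity. One can therefore estimate the physical current directly.

The proof does not need the assumption of [1] that $\sigma_*$ is transversely isotropic. It covers $a_1=a_2$, and it shows that the denominators in (1) do not vanish. Section 4 also improves $b_Y\ge0$ to an explicit positive bound.

The ingredients are classical:

- Invariance under a constant antisymmetric shift is due to Stroud and Bergman [6].
- Splitting a field into its phase averages and a remainder underlies the theory of $Y$-tensors [5, Chapter 19] and the splitting method [7, 8].
- The numbers $n_k$ below are depolarization factors, as in [3].
- The choice of $\alpha_\pm$ and $t_\pm$ comes from [1].

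## 2. Setting

We use the standard framework of stationary media [9; 10, Chapter 7]. This is a probability space with an ergodic, measure-preserving action of $\mathbb R^3$ that is strongly continuous on $L^2$. The mean is written $\langle\cdot\rangle$. Periodic media are the case of a torus.

Let $\chi$ be the indicator of phase 1, and let $\sigma=\chi\sigma_1+(1-\chi)\sigma_2$. For each $e_0\in\mathbb R^3$, the Lax–Milgram lemma gives a unique curl-free $L^2$ field $e$ with mean $e_0$ such that $j=\sigma e$ is divergence-free. By definition, $\sigma_*e_0=\langle j\rangle$.

Put

$$h=\frac{\chi-f_1}{\sqrt{f_1f_2}}.$$

Then $1,h$ is an orthonormal basis of the functions that are constant in each phase.

An even, continuous, real matrix function $M(\xi)$ on the unit sphere acts on mean-zero fields as a Fourier multiplier. On the torus it multiplies the coefficient at frequency $k$ by $M(k/|k|)$. In general it is defined in the same way through the spectral resolution of the translations. Multipliers add, multiply and transpose as their symbols do. We use two standard facts.

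**(F1)** A field $e$ is curl-free exactly when the multiplier $\xi\xi^T$ fixes $e-\langle e\rangle$. A field $j$ is divergence-free exactly when $\xi\xi^T$ annihilates $j-\langle j\rangle$. In particular, these two fluctuations are orthogonal.

**(F2)** Parseval's identity gives, for constant vectors $u,v$,

$$\langle hu\cdot M(hv)\rangle=\int_{S^2}u\cdot M(\xi)v\;d\mu(\xi).$$

Here the probability measure $\mu$ is the image under $k\mapsto k/|k|$ of the power spectrum of $h$, that is, of the Fourier transform of its two-point correlation function.

*Geometric isotropy* means that the correlation functions of $\chi$ are invariant under rotations and reflections. We use only the consequence that $\mu$ is the uniform measure on $S^2$.

## 3. Proof of the theorem

### Step 1. Reduction to $\alpha=0$

If $e$ is curl-free, then $Je$ is divergence-free, because $\xi^TJ\xi=0$. So replacing $\sigma$ by $\sigma-\alpha J$ leaves $e$ unchanged and replaces $\sigma_*$ by $\sigma_*-\alpha J$. By (1), it replaces $z_Y$ by $z_Y+i\alpha$ and leaves $b_Y$ unchanged. For (a) and (b) we may therefore assume $\alpha=0$.

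Put $C=\operatorname{diag}(C_1,C_2,C_3)=\operatorname{diag}(t,t,1/b_1)$. If $v\in\mathbb R^3$ and $w=\sigma_mv$, then (2) and $b_m\le b_1$ give

$$v\cdot w=\frac{a_m}{a_m^2+c_m^2}\,(w_1^2+w_2^2)+\frac{w_3^2}{b_m}\ \ge\ w\cdot Cw.\tag{3}$$

We give fields the inner product $(v,w)=\langle v\cdot Cw\rangle$, with norm $\|\cdot\|$.

### Step 2. The energy identity

Split $e$ and $j$ into their phase averages and a remainder:

$$e=e_0+hp+e',\qquad j=j_0+hq+j'.$$

Here $j_0=\langle j\rangle$, $p=\langle he\rangle$ and $q=\langle hj\rangle$, and $e',j'$ have mean zero in each phase. Since $\sigma$ is constant in each phase,

$$j'=\sigma e',\qquad j_0+hq=\sigma(e_0+hp).$$

Average the last equation against $1$ and against $h$. With $\delta=\sqrt{f_1f_2}\,(\sigma_1-\sigma_2)$, this gives

$$\sigma_*e_0=(f_1\sigma_1+f_2\sigma_2)e_0+\delta p,\qquad q=\delta e_0+(f_2\sigma_1+f_1\sigma_2)p.\tag{4}$$

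By (F1), $0=\langle(e-e_0)\cdot(j-j_0)\rangle=p\cdot q+\langle e'\cdot j'\rangle$. Hence (3) gives

$$-p\cdot q=\langle e'\cdot j'\rangle\ \ge\ \|j'\|^2.\tag{5}$$

### Step 3. Bessel's inequality

The matrix

$$P(\xi)=I-\frac{C^{-1}\xi\xi^T}{\xi\cdot C^{-1}\xi}$$

satisfies $P^2=P$, and $CP$ is symmetric. So the multiplier $P$ is an orthogonal projection for $(\cdot,\cdot)$. By (F1), it fixes $j-j_0$.

Put $\phi_k=P(hu_k)$ for $k=1,2,3$. Then

$$(j-j_0,\phi_k)=(j-j_0,hu_k)=C_kq_k.$$

By (F2),

$$(\phi_k,\phi_l)=\int u_k\cdot CP(\xi)u_l\,d\mu=\begin{cases}C_k(1-n_k),&k=l,\\0,&k\ne l,\end{cases}\qquad n_k:=\int\frac{\xi_k^2/C_k}{\xi\cdot C^{-1}\xi}\,d\mu.$$

Indeed, $\mu$ is uniform, and for $k\ne l$ the integrand is odd in $\xi_k$.

The definition of $g$ gives $n_3=g(b_1t)=\gamma$. Since $n_1=n_2$ and $n_1+n_2+n_3=1$, we have $n_1=n_2=(1-\gamma)/2$. Bessel's inequality now reads

$$\|j'\|^2+\sum_kC_kq_k^2=\|j-j_0\|^2\ \ge\ \sum_k\frac{C_kq_k^2}{1-n_k}.$$

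Together with (5), this gives

$$\boxed{\,-p\cdot q\ \ge\ s\,(q_1^2+q_2^2)+\frac{\gamma}{b_1(1-\gamma)}\,q_3^2.\,}\tag{6}$$

### Step 4. Reading off the bounds

Write $p_H=p_1+ip_2$ and $q_H=q_1+iq_2$. In this notation, $\sigma_m$ acts on horizontal vectors as multiplication by $z_m$.

**(a)** Take $e_0=u_1$. By (4), $p_3q_3=(f_2b_1+f_1b_2)p_3^2\ge0$. So (6) implies

$$-\operatorname{Re}(\overline{p_H}\,q_H)\ge s|q_H|^2.\tag{7}$$

With $d=\sqrt{f_1f_2}\,(z_1-z_2)\ne0$, the horizontal part of (4) is

$$f_1z_1+f_2z_2-z_*=-d\,p_H,\qquad q_H=d+(f_2z_1+f_1z_2)p_H.$$

If $p_H=0$, then $q_H=d\ne0$, contrary to (7). Thus $p_H\ne0$, the denominator of $z_Y$ is nonzero, and (1) becomes $z_Y=-q_H/p_H$. Dividing (7) by $|p_H|^2$ gives $a_Y\ge s|z_Y|^2$, which is (a).

**(b)** Take $e_0=u_3$. Now (4) gives $p_1q_1+p_2q_2=(f_2a_1+f_1a_2)|p_H|^2\ge0$. So (6) implies

$$-p_3q_3\ge\frac{\gamma}{b_1(1-\gamma)}\,q_3^2.$$

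The vertical part of (4) consists of the two equations used in (a), with $b,p_3,q_3$ in place of $z,p_H,q_H$. As before, $p_3\ne0$ and $b_Y=-q_3/p_3$. Hence

$$b_Y\ge\frac{\gamma}{b_1(1-\gamma)}\,b_Y^2=\Big(\frac1{b_1(1-\gamma)}-\frac1{b_1}\Big)b_Y^2,$$

which gives both inequalities in (b).

**(c)** Return to the unshifted phases. Equality holds in (2) for both phases, with a common $t$, exactly when $a_1|z_2-i\alpha|^2=a_2|z_1-i\alpha|^2$. This is the equation

$$(a_1-a_2)\alpha^2-2(a_1c_2-a_2c_1)\alpha+a_1|z_2|^2-a_2|z_1|^2=0.$$

Its discriminant is $4a_1a_2|z_1-z_2|^2$, so its roots are $\alpha_\pm$. The corresponding values of $t$ are $t_\pm$. ∎

## 4. Two complements

**A positive lower bound.** Let $a_0=\min(a_1,a_2)$ and $\gamma_0=g(b_2/a_0)$. Under the hypotheses of (a) and (b) respectively,

$$a_Y\ge a_0\,\frac{1+\gamma_0}{1-\gamma_0},\qquad b_Y\ge b_2\,\frac{1-\gamma_0}{\gamma_0}>0.\tag{8}$$

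To prove this, exchange the roles of $e$ and $j$. Use the inner product given by $D=\operatorname{diag}(a_0,a_0,b_2)$. The identity in (5) gives $-p\cdot q\ge\langle e'\cdot De'\rangle$.

The multiplier $Q=\xi\xi^TD/(\xi\cdot D\xi)$ is an orthogonal projection that fixes $e-e_0$. The fields $Q(hu_k)$ are orthogonal, with squared norms $D_k\nu_k$, where

$$\nu_k=\int\frac{D_k\xi_k^2}{\xi\cdot D\xi}\,d\mu,\qquad \nu_3=\gamma_0,\qquad\nu_1=\nu_2=\frac{1-\gamma_0}2.$$

Their inner products with $e-e_0$ are $D_kp_k$. Bessel's inequality therefore gives

$$-p\cdot q\ge\sum_kD_k(\nu_k^{-1}-1)\,p_k^2.$$

Using this in place of (6) in Step 4 yields (8). For isotropic phases without a magnetic field, $\gamma_0=1/3$ and (8) is the classical lower bound of [2].

**Limits of periodic media.** For a periodic medium, $\mu$ is atomic, so it can only approximate the uniform measure. The theorem also holds for the limit of the effective tensors of a sequence of composites, with fixed phases and fractions, whose measures $\mu$ converge weakly to the uniform one.

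Indeed, the Gram matrix $G$ of the $\phi_k$ then converges to $\operatorname{diag}(C_k(1-n_k))$, so it is eventually invertible. Projection onto the span of the $\phi_k$, together with (5), gives

$$-p\cdot q\ge Cq\cdot G^{-1}Cq-q\cdot Cq.$$

For fixed $e_0$ the fields are bounded in $L^2$, so $p$ and $q$ converge along a subsequence. Their limits satisfy (4) and (6), which are all that Step 4 uses.

## Appendix. The other two theorems of Briane and Milton

This appendix is independent of Section 3 and assumes no geometric isotropy. Let $\sigma=\operatorname{diag}(a,a,b)+cJ$ have bounded variable coefficients, with $a$ and $b$ bounded below by a positive constant.

Let $e^k$ be the electric field with mean $u_k$, and put $E_k=e^k_1+ie^k_2$. By (F1),

$$(\sigma_*)_{kl}=\langle e^k\cdot\sigma e^l\rangle,\qquad\text{so}\qquad(\sigma_*)_{kk}=\langle a|E_k|^2+b\,(e^k_3)^2\rangle.\tag{9}$$

### A.1. The elementary bounds [1, Theorem 2.1]

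*Put $a_L=\langle1/a\rangle^{-1}$, $c_L=a_L\langle c/a\rangle$ and $d_L=\langle a+c^2/a\rangle-c_L^2/a_L$. Then*

$$(c_*-c_L)^2\le(a_*-a_L)(d_L-a_*),\qquad\langle1/b\rangle^{-1}\le b_*\le\langle b\rangle.$$

*Proof.* Let $z=a+ic$ and $z_L=a_L+ic_L$. We have $\langle E_1\rangle=1$, $\langle zE_1\rangle=z_*$ and $\langle(z-z_L)/a\rangle=0$. Hence

$$z_*-z_L=\langle(z-z_L)(E_1-a_L/a)\rangle.$$

Expanding the squares and using (9) gives

$$\langle|z-z_L|^2/a\rangle=d_L-a_L,\qquad\langle a|E_1-a_L/a|^2\rangle=\langle a|E_1|^2\rangle-a_L\le a_*-a_L.$$

By Cauchy–Schwarz, $|z_*-z_L|^2\le(d_L-a_L)(a_*-a_L)$. Subtracting $(a_*-a_L)^2$ gives the first claim.

The same argument with $(b,0,e^3_3)$ in place of $(a,c,E_1)$ gives $0\le(b_*-\langle1/b\rangle^{-1})(\langle b\rangle-b_*)$. This is the second claim. ∎

### A.2. The antisymmetric part [1, Theorem 3.1]

*Suppose that $a\ge\underline a>0$, that $|c|\le\overline c$, and that $\sigma_*$ has antisymmetric part $c_*J$. Then*

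$$|c_*|\le(\overline c/\underline a)\sqrt{(\sigma_*)_{11}(\sigma_*)_{22}}.$$

*On the other hand, for every real $\kappa$ there is a laminate of transversely isotropic phases with $c\in\{0,1\}$ whose effective tensor has antisymmetric part exactly $\kappa J$.*

In [1], the value $\kappa J$ is reached in a limit of rank-two laminates, computed with Maple. We keep their idea of a nearly horizontal, highly anisotropic layer. We add a third lamination with a mirror image, a device also used in [4], and obtain the value exactly.

*Proof.* The inequality is proved as in [1]. By (9), $c_*=\langle c\,e^2\cdot Je^1\rangle$, so $|c_*|\le\overline c\,\langle|E_1||E_2|\rangle$. Now apply Cauchy–Schwarz and (9).

For the example, consider layers of materials $A$ and $B$ in equal proportions, with normal $n$. The fields in the layers are $e_0\pm\lambda n$, and continuity of the normal current determines $\lambda$. The effective tensor is

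$$\frac{A+B}2-\frac{(A-B)\,nn^T(A-B)}{2\,n\cdot(A+B)n}.$$

We apply this formula three times, on separated scales.

1. Take $A=I+J$, $B=\operatorname{diag}(1,1,5)$ and $n=(0,1,1)$. Then $(A-B)n=(-1,0,-4)$, $(A-B)^Tn=(1,0,-4)$ and $n\cdot(A+B)n=8$. The result is
$$M=\begin{pmatrix}17/16&-1/2&-1/4\\1/2&1&0\\1/4&0&2\end{pmatrix}.$$

2. For $x\ne0$, take $A=M$, $B=\operatorname{diag}(x^{-2},x^{-2},1)$ and $n=(0,x,1)$. With $r=(1+2x)/4$,
$$(A-B)n=(-r,\,x-x^{-1},\,1),\qquad(A-B)^Tn=(r,\,x-x^{-1},\,1),$$
and $n\cdot(A+B)n=4+x^2$. The result $N$ satisfies
$$N_{21}=-N_{12}=\frac14-\frac{r(x-x^{-1})}{2(4+x^2)}=\frac{1+10x-x^2}{8x(4+x^2)}=:K(x).$$

3. Let $R=\operatorname{diag}(1,1,-1)$. The mirror image of the last laminate has the same phases and has effective tensor $RNR$. Take $A=N$, $B=RNR$ and $n=u_1$. Both $(A-B)n$ and $(A-B)^Tn$ are vertical, so the correction term is symmetric. The antisymmetric part of the result is therefore that of $(N+RNR)/2$, namely $K(x)J$.

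The function $K$ is continuous on each half-line. It tends to $\pm\infty$ as $x\to0^\pm$ and vanishes at $x=5\pm\sqrt{26}$. Hence it takes every real value. ∎

## References

1. M. Briane and G. W. Milton, *Bounds on strong field magneto-transport in three-dimensional composites*, arXiv:1105.3858 (2011).
2. Z. Hashin and S. Shtrikman, *A variational approach to the theory of the effective magnetic permeability of multiphase materials*, J. Appl. Phys. 33 (1962), 3125–3131.
3. J. R. Willis, *Bounds and self-consistent estimates for the overall properties of anisotropic composites*, J. Mech. Phys. Solids 25 (1977), 185–202.
4. C. Kern and G. W. Milton, *Limits to the Hall effect and other nonreciprocal effects in three-dimensional metamaterials*, arXiv:2509.01593 (2025).
5. G. W. Milton, *The Theory of Composites*, Cambridge University Press, 2002.
6. D. Stroud and D. J. Bergman, *New exact results for the Hall coefficient and magnetoresistance of inhomogeneous two-dimensional metals*, Phys. Rev. B 30 (1984), 447–449.
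7. G. W. Milton and L. H. Nguyen, *Bounds on the volume fraction of 2-phase, 2-dimensional elastic bodies and on (stress, strain) pairs in composites*, C. R. Mécanique 340 (2012), 193–204.
8. A. E. Thaler and G. W. Milton, *Bounds on the volume of an inclusion in a body from a complex conductivity measurement*, arXiv:1306.6608 (2013).
9. K. Golden and G. Papanicolaou, *Bounds for effective parameters of heterogeneous media by analytic continuation*, Commun. Math. Phys. 90 (1983), 473–491.
10. V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
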